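\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\lperp}[1]{{}^{\perp}#1}
\newcommand{\inner}{\mathbf{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Colocalizing subcategories of spectra]{Colocalizing subcategories
of spectra without the weak Vop\v{e}nka principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

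Stable homotopy theory is usually studied one localization at a time, so
it is important to know which localizations exist.  The local objects of
an exact localization functor form a colocalizing subcategory, that is, a
full triangulated subcategory closed under products.  A colocalizing
subcategory arises in this way exactly when it is reflective, meaning
that its inclusion has a left adjoint.  In the derived category of a
commutative Noetherian ring every colocalizing subcategory is reflective,
by Neeman's classification~\cite{neeman-coloc}.  For spectra no
classification is available, and the known proofs of the same statement
use large cardinals.  Casacuberta, Guti\'errez and Rosick\'y~\cite{cgr},
addressing questions from~\cite{hps}, deduced it from Vop\v{e}nka's
principle.  Casacuberta and Guti\'errez~\cite{cg} then reduced the
hypothesis to the weak Vop\v{e}nka principle, which says that
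$\Ord^{\mathrm{op}}$ has no full embedding into the category of graphs.
By a theorem of Wilson~\cite{wilson}, this principle holds if and only if
the class of ordinals is Woodin.  Casacuberta and Guti\'errez also proved
that it is necessary if one wants to localize spectra at every class of
maps.  Those localizations need not be exact, and
in~\cite[Section~3.1]{cg} they leave open whether the reflectivity of all
colocalizing subcategories of spectra already implies the weak
Vop\v{e}nka principle.

We show that it does not.  If a strong cardinal is consistent, then it is
consistent that every colocalizing subcategory of spectra is reflective
while there are no strong cardinals at all, so that the weak Vop\v{e}nka
principle fails (Theorem~\ref{thm-main}).  The consistency assumption is
weaker than the consistency of the principle itself.  We obtain this by
proving reflectivity from three hypotheses: a diamond principle, the
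subtlety of the class of ordinals, and the existence of arbitrarily large
$2$-strong cardinals (Theorem~\ref{thm-brown-reflective}).  The proof
applies to any compactly generated triangulated category whose category
of compact objects is countable.  We do not determine the exact
consistency strength of the conclusion, and we prove no lower bound for
it.

The method comes from Hovey's paper~\cite{hovey}.  Hovey observed that
the Abelian counterpart of a thick subcategory is a wide subcategory, and
that taking homology passes from one to the other.  He used this to carry
classification theorems from the derived category to modules.  Over a
hereditary ring information can also be carried back, as in the work of
Br\"uning~\cite{bruning} and of Krause and
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{krause-stovicek}.  We apply Hovey's
construction to the universal homology theory on spectra.  Its target is
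not hereditary, but its values have injective dimension at most one, and
this is enough to turn our problem into one about wide subcategories of
modules.  There we can pass to submodules, which is the reason that an
assumption as weak as subtlety has any force.  Two further ideas are
borrowed.  Section~\ref{sec-perp} adapts Shelah's work on the Whitehead
problem~\cite{shelah}, in the form given to it by Eklof and
Trlifaj~\cite{eklof-trlifaj} and by \v{S}aroch and
Trlifaj~\cite{saroch-trlifaj}.  In Section~\ref{sec-reflective} we follow
an elementary embedding by a projection, a device of Wilson~\cite{wilson}
and of Bagaria and Wilson~\cite{bagaria-wilson}.

We work in G\"odel--Bernays set theory with global choice, abbreviated
GBC, and refer to~\cite{kanamori} for large cardinals.

\section{From spectra to modules}\label{sec-wide}

In this section we attach a wide subcategory of modules to each
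colocalizing subcategory, and show that one is reflective if and only if
the other is.  No additional set theory is needed for this.

Throughout, $R$ is a small preadditive category and a \emph{module} is an
additive functor $M$ from $R^{\mathrm{op}}$ to Abelian groups.  An element
of $M$ is an element of one of the groups $M(c)$, and $|M|$ is the number
of elements.  We write $|R|$ for the larger of $\aleph_0$ and the number
of morphisms of $R$.  Sending $M$ to $\bigoplus_c M(c)$ identifies modules
with a class of modules over an ordinary ring of cardinality $|R|$, closed
under submodules, quotients, extensions and direct sums.  So standard
results about filtrations apply.

A \emph{filtration} of $M$ is a continuous well-ordered chain of
submodules $M_\alpha$, starting at $0$ and with union $M$.  Its
\emph{factors} are the modules $M_{\alpha+1}/M_\alpha$.  Eklof's
lemma~\cite[Lemma~6.2]{gobel-trlifaj} says that $\Ext^1(-,Y)$ vanishes on
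$M$ if it vanishes on all the factors.  The same is clearly true of
$\Hom(-,Y)$.  We will constantly use the fact that, if $Y$ has injective
dimension at most one and $M'\subseteq M$, then the restriction
\begin{equation}\label{eq-onto}
\Ext^1(M,Y)\longrightarrow\Ext^1(M',Y)
\end{equation}
is surjective.

Following~\cite{hovey}, a full subcategory of modules is \emph{wide} if it
is closed under kernels, cokernels and extensions.  For a class $\cat{Y}$
of modules, let $\Sub\cat{Y}$ be the class of modules that embed in a
member of $\cat{Y}$.

\begin{lemma}\label{lem-sub}
Let $\cat{Y}$ be a class of modules of injective dimension at most one.
If $\cat{Y}$ is closed under extensions, then so is $\Sub\cat{Y}$.
\end{lemma}

\begin{proof}
Take an exact sequence $0\to N'\to N\to N''\to 0$ with $N'\subseteq Y'$
and $N''\subseteq Y''$, where $Y',Y''\in\cat{Y}$.  Pushing out embeds $N$
in the middle term $N_1$ of a class in $\Ext^1(N'',Y')$.
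By~\eqref{eq-onto} this class is the restriction of one in
$\Ext^1(Y'',Y')$.  The middle term of the latter lies in $\cat{Y}$ and
contains $N_1$.
\end{proof}

\begin{definition}
A \emph{Brown category} is a compactly generated triangulated category
$\cat{S}$ whose subcategory of compact objects has a skeleton $R$ with
countably many morphisms.  For $X\in\cat{S}$, we write $hX$ for the module
obtained by restricting $[-,X]$ to $R$.
\end{definition}

Spectra and $p$-local spectra form Brown categories, as does the derived
category of a countable ring.  The functor $h$ takes exact triangles to
long exact sequences, preserves products and coproducts, and reflects
isomorphisms.  Suspension induces a self-equivalence of the category of
modules that is compatible with $h$.  The next theorem collects the known
facts that we need.

\begin{theorem}\label{thm-brown}
Let $\cat{S}$ be a Brown category.
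\begin{enumerate}
\item A module is isomorphic to some $hX$ if and only if it takes exact
triangles to exact sequences.
\item Each $hX$ has projective dimension at most one and injective
dimension at most one.
\item There is a natural exact sequence
\[
0\to\Ext^1(h\Sigma X,hY)\to[X,Y]\to\Hom(hX,hY)\to 0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For spectra all of this is in~\cite{christensen-strickland}, building
on~\cite{adams}.  For general $\cat{S}$, see~\cite{neeman-brown}
and~\cite[Section~11]{beligiannis} for everything except the injective
dimension, for which we recall the argument.  By Baer's criterion it is
enough to show that $\Ext^1(J,hX)=0$ when $J$ is a submodule of a
representable module.  Rotating a triangle extends any map of
representable modules to a projective resolution of its cokernel, on which
$\Hom(-,hX)$ is exact in positive degrees.  Hence finitely generated
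submodules of $J$ are finitely presented, and $\Ext^1(-,hX)$ vanishes on
finitely presented modules.  Since $J$ is countable, it has a filtration
with finitely presented factors, and Eklof's lemma applies.
\end{proof}

In particular $h$ is full, and $hX\cong hX'$ implies $X\cong X'$.

Now let $\cat{D}$ be a colocalizing subcategory of $\cat{S}$, and let
$h\cat{D}$ be the class of modules isomorphic to $hP$ for some
$P\in\cat{D}$.  As in~\cite{hovey}, let $g(\cat{D})$ denote the wide
subcategory generated by $h\cat{D}$.  In our setting it can be written
down explicitly.

\begin{proposition}\label{prop-g}
The class $h\cat{D}$ is closed under summands and extensions.  The
category $g(\cat{D})$ consists of the modules that are both a submodule of
a member of $h\cat{D}$ and a quotient of one.  In particular, it is closed
under products.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm-brown}(1), a direct sum decomposition of $hP$ has the
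form $hX\oplus hX'$, and then $P\cong X\oplus X'$.  Colocalizing
subcategories are closed under summands~\cite[Lemma~1.4.9]{hps}, so
$h\cat{D}$ is as well.  Next take an exact sequence
$0\to hP'\to N\to hP''\to 0$ with $P',P''\in\cat{D}$.  Then $N$ takes
triangles to exact sequences, so $N\cong hX$, and the surjection is
induced by a map $X\to P''$.  The fiber $F$ of this map has
$hF\cong hP'$.  Thus $F\cong P'$ and $X\in\cat{D}$.

Put $\cat{F}=\Sub h\cat{D}$, which is closed under extensions by
Lemma~\ref{lem-sub}.  Let $\cat{C}$ be the class described in the
statement.  Since $h$ is full, $\cat{C}$ consists of the images of the
maps $hu$, for $u$ a map in $\cat{D}$.  Rotating triangles shows that it
also consists of their kernels, and also of their cokernels.  So
$h\cat{D}\subseteq\cat{C}\subseteq g(\cat{D})$, and the following two
statements hold.
\begin{enumerate}
\item[(a)] If $N\subseteq hP$ with $P\in\cat{D}$ and $hP/N\in\cat{F}$, then
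$N\in\cat{C}$.
\item[(b)] If $N\subseteq F$ with $N\in\cat{C}$ and $F\in\cat{F}$, then
$F/N\in\cat{F}$.
\end{enumerate}
For (a), note that $N$ is the kernel of a map in $h\cat{D}$.  For (b),
embed $F$ in some $hP$ and note that $hP/N$ is the cokernel of a map in
$h\cat{D}$.

We check that $\cat{C}$ is wide.  Let $u\colon N\to N'$ be a map in
$\cat{C}$.  Clearly $\im u\in\cat{C}$.  By (b), $\cok u$ lies in $\cat{F}$,
and as a quotient of $N'$ it then lies in $\cat{C}$.  Embed $N$ in some
$hP$.  Then $hP/\ker u$ has the submodule $\im u$ with quotient $hP/N$.
Both are in $\cat{F}$, so $\ker u\in\cat{C}$ by (a).  Finally, suppose that
$N'\subseteq N$ and that $N'$ and $N/N'$ are in $\cat{C}$.  Then
$N\in\cat{F}$, so $N$ embeds in some $hP$.  Two applications of (b) give
$hP/N'\in\cat{F}$ and $hP/N\in\cat{F}$, and so $N\in\cat{C}$ by (a).

Closure under products holds because products of modules are exact and
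$h$ preserves products.
\end{proof}

\begin{theorem}\label{thm-transfer}
A colocalizing subcategory $\cat{D}$ of a Brown category is reflective if
and only if $g(\cat{D})$ is reflective in the category of modules.
\end{theorem}

\begin{proof}
Suppose that $g(\cat{D})$ is reflective.  First take $A\in\cat{S}$ with
$hA$ projective, and let $hA\to N$ be its reflection.  Then $\Hom(N,-)$ is
exact on $g(\cat{D})$, so every surjection onto $N$ from a member of
$g(\cat{D})$ splits.  By Proposition~\ref{prop-g} we may therefore take
$N=hP_A$ with $P_A\in\cat{D}$.  Since $g(\cat{D})$ is closed under
extensions, we also get $\Ext^1(hP_A,hQ)=0$ for all $Q\in\cat{D}$.  Lift
the reflection to a map $A\to P_A$.  By Theorem~\ref{thm-brown}(3), it
induces isomorphisms
\[
[P_A,Q]\cong\Hom(hP_A,hQ)\cong\Hom(hA,hQ)\cong[A,Q]
\]
for all $Q\in\cat{D}$.  So it is a reflection onto $\cat{D}$.

For an arbitrary $X$, choose a map $A_0\to X$ from a coproduct of compact
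objects such that $hA_0\to hX$ is surjective.  Its fiber $A_1$ has $hA_1$
projective, by Theorem~\ref{thm-brown}(2).  Let $P_X\in\cat{D}$ be the
cofiber of the induced map $P_{A_1}\to P_{A_0}$.  Completing to a map of
triangles gives $X\to P_X$, which is a reflection by the five lemma.

Conversely, suppose that $\cat{D}$ is reflective, and let $A\to P_A$ be
the reflection of a coproduct of compact objects.  For $Q\in\cat{D}$, the
bijection $[P_A,Q]\to\Hom(hA,hQ)$ factors through the surjection onto
$\Hom(hP_A,hQ)$.  So $\Hom(hP_A,N)\to\Hom(hA,N)$ is bijective for
$N\in h\cat{D}$, and, by taking kernels, for $N\in g(\cat{D})$.  Every
module is the cokernel of a map between modules of the form $hA$, and the
cokernel of the induced map of reflections is its reflection.
\end{proof}

\section{Perpendicular categories}\label{sec-perp}

We now leave triangulated categories, and let $R$ be arbitrary until the
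end of Section~\ref{sec-reflective}.  For a class $\cat{Y}$ of modules,
put
\[
\lperp{\cat{Y}}=\{M\mid \Hom(M,Y)=0=\Ext^1(M,Y)\text{ for all }
Y\in\cat{Y}\}.
\]
In this section we use a diamond principle to build the members of
$\lperp{\cat{Y}}$ out of members of bounded size.  The argument is that
of~\cite{eklof-trlifaj,saroch-trlifaj}.  We include it because our
principle says nothing at weakly compact cardinals.

The following lemma is due to Geigle and Lenzing~\cite{geigle-lenzing}.

\begin{lemma}\label{lem-perp}
If the members of $\cat{Y}$ have injective dimension at most one, then
$\lperp{\cat{Y}}$ is wide and closed under direct sums.
\end{lemma}

\begin{proof}
Closure under extensions and sums is clear.  The image of a map in
$\lperp{\cat{Y}}$ is a quotient of the source and a submodule of the
target, so it lies in $\lperp{\cat{Y}}$ by~\eqref{eq-onto}.  The long
exact sequences then show that the kernel and cokernel do too.
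\end{proof}

The principle we use is the following.
\begin{enumerate}
\item[(D)] If $\rho$ is a regular uncountable cardinal that is not weakly
compact, then $\diamondsuit_\rho(E)$ holds for every stationary
$E\subseteq\rho$.
\end{enumerate}
Here $\diamondsuit_\rho(E)$ asserts that there are sets
$A_\alpha\subseteq\alpha$, for $\alpha\in E$, such that every
$A\subseteq\rho$ satisfies $A\cap\alpha=A_\alpha$ for stationarily many
$\alpha\in E$.  As usual, club means closed and unbounded.

\begin{lemma}\label{lem-diamond}
Assume \textup{(D)}.  Let $Y$ have injective dimension at most one, and
let $\rho>|R|+|Y|$ be regular.  Let $(M_\alpha)_{\alpha<\rho}$ be a
filtration of a module $M$ with $|M_\alpha|<\rho$ for all $\alpha$.  If
$\Ext^1(M,Y)=0$, then the set
\[
E=\{\alpha<\rho\mid\Ext^1(M_\beta/M_\alpha,Y)\neq 0\text{ for some }
\beta\text{ with }\alpha<\beta<\rho\}
\]
is not stationary.
\end{lemma}

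\begin{proof}
Take a counterexample with $\rho$ minimal, and choose a witness
$\beta(\alpha)$ for each $\alpha\in E$.  The ordinals $\gamma<\rho$ such
that $\gamma>|R|+|Y|$, $|M_\alpha|<\gamma$ for $\alpha<\gamma$, and
$\beta(\alpha)<\gamma$ for $\alpha\in E\cap\gamma$ form a club $C$.  If
$\rho$ were weakly compact, then by $\Pi^1_1$-indescribability there would
be a regular $\gamma\in C$ with $E\cap\gamma$ stationary in $\gamma$.
By~\eqref{eq-onto}, $M_\gamma$ would be a smaller counterexample.  So
$\rho$ is not weakly compact.

Pass to the subchain indexed by $C\cup\{0\}$ and reindex it.
By~\eqref{eq-onto}, we may then assume that
$\Ext^1(M_{\alpha+1}/M_\alpha,Y)\neq 0$ for all $\alpha$ in a stationary
set $E'$.  Since $\Ext^1(M_{\alpha+1},Y)=0$, for each $\alpha\in E'$ there
is a map $\psi_\alpha\colon M_\alpha\to Y$ that does not extend to
$M_{\alpha+1}$.  By $\diamondsuit_\rho(E')$, there are set-theoretic
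sections $s_\alpha$ of the projections $Y\times M_\alpha\to M_\alpha$ such
that every section of $Y\times M\to M$ restricts to $s_\alpha$ for some
$\alpha\in E'$.

We build a continuous chain of extensions
$0\to Y\to B_\alpha\to M_\alpha\to 0$ on the underlying sets
$Y\times M_\alpha$.  Suppose $B_\alpha$ is given.  If $\alpha\in E'$ and
$s_\alpha$ is a homomorphism, use it to identify $B_\alpha$ with
$Y\oplus M_\alpha$, and embed this in $B_{\alpha+1}=Y\oplus M_{\alpha+1}$
by
\[
(y,m)\mapsto(y+\psi_\alpha(m),m).
\]
Then $s_\alpha$ does not extend to a splitting of $B_{\alpha+1}$.  In all
other cases, choose any splitting of $B_\alpha$, which exists
by~\eqref{eq-onto}, and do the same with $0$ in place of $\psi_\alpha$.
Now relabel $B_{\alpha+1}$ over $M_{\alpha+1}$ so that the embedding
becomes an inclusion.  A splitting of $\bigcup B_\alpha\to M$ would
restrict to some $s_\alpha$ with $\alpha\in E'$, which is impossible.  This
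contradicts $\Ext^1(M,Y)=0$.
\end{proof}

At singular cardinals we use Shelah's singular compactness
theorem~\cite{shelah}, in the following special case
of~\cite[Theorem~7.29]{gobel-trlifaj}.  Let $\delta\geq|R|$, let $\cat{P}$
be a class of modules of cardinality at most $\delta$, and let $M$ be a
module whose cardinality is singular and larger than $\delta$.  If every
submodule of $M$ of smaller cardinality has a filtration with factors in
$\cat{P}$, then so does $M$.

\begin{proposition}\label{prop-filtration}
Assume \textup{(D)}, and let $\delta\geq|R|$ be a cardinal.  Let $\cat{Y}$
be a set of at most $\delta$ modules, each of cardinality at most $\delta$
and of injective dimension at most one.  Then every
$M\in\lperp{\cat{Y}}$ has a filtration whose factors lie in
$\lperp{\cat{Y}}$ and have cardinality at most $\delta$.
\end{proposition}

\begin{proof}
Let $\cat{Q}$ be the class of modules $M$ with $\Ext^1(M,Y)=0$ for all
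$Y\in\cat{Y}$.  It is closed under submodules.  Let $\cat{P}$ consist of
its members of cardinality at most $\delta$.  We show by induction on
$\rho=|M|$ that every $M\in\cat{Q}$ has a filtration with factors in
$\cat{P}$.  This is trivial if $\rho\leq\delta$, and follows from singular
compactness if $\rho>\delta$ is singular.  If $\rho>\delta$ is regular,
choose a filtration of length $\rho$ by submodules of smaller cardinality.
Lemma~\ref{lem-diamond} gives a nonstationary set for each $Y\in\cat{Y}$,
and some club avoids all of them.  Restricting to that club, together with
$0$, gives a filtration whose factors lie in $\cat{Q}$ and have cardinality
less than $\rho$.  We refine it using the induction hypothesis.

Now let $M\in\lperp{\cat{Y}}$, and take a filtration $(M_\alpha)$ with
factors in $\cat{P}$.  By Eklof's lemma $M/M_\alpha\in\cat{Q}$, so every
map from $M_\alpha$ to a member of $\cat{Y}$ extends to $M$, and is
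therefore zero.  The factors are quotients of the $M_\alpha$, so they lie
in $\lperp{\cat{Y}}$.
\end{proof}

\section{Descending chains}\label{sec-chains}

Proposition~\ref{prop-filtration} concerns sets of modules, whereas a wide
subcategory is usually a proper class.  In this section we close the gap.

One says that \emph{$\Ord$ is subtle} if, for every club class $C$ of
ordinals and every sequence of sets $A_\alpha\subseteq\alpha$ indexed by
$C$, there are $\alpha<\beta$ in $C$ with $A_\alpha=A_\beta\cap\alpha$; see
for example~\cite{bdgm}.  This has the following standard consequence.

\begin{lemma}\label{lem-subtle}
Assume that $\Ord$ is subtle.  Let $C$ be a club class of cardinals larger
than $|R|$, and for each $\delta\in C$ let $M_\delta$ be a module of
cardinality $\delta$.  Then $M_\alpha$ embeds in $M_\beta$ for some
$\alpha<\beta$ in $C$.
\end{lemma}

\begin{proof}
We may assume that the set of elements of $M_\delta$ is $\delta$.  The
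module structure is given by at most $|R|$ relations of arity at most
three: the subsets $M_\delta(c)$, the graph of addition, and the graphs of
the actions of the morphisms of $R$.  Index these relations by ordinals
below $|R|$.  Every infinite cardinal is closed under G\"odel's pairing
function, so this function codes all of the relations as a single set
$A_\delta\subseteq\delta$.  If $A_\alpha=A_\beta\cap\alpha$, then the
inclusion of $\alpha$ in $\beta$ is a homomorphism $M_\alpha\to M_\beta$.
\end{proof}

\begin{theorem}\label{thm-chains}
Assume \textup{(D)} and that $\Ord$ is subtle.  Then every class $\cat{Y}$
of modules of injective dimension at most one contains a set $\cat{Y}_0$
such that $\lperp{\cat{Y}_0}=\lperp{\cat{Y}}$.
\end{theorem}

\begin{proof}
If not, we can recursively choose $Y_\gamma\in\cat{Y}$, for all ordinals
$\gamma$, so that the wide subcategories
\[
\cat{W}_\gamma=\lperp{\{Y_\xi\mid\xi<\gamma\}}
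\]
are strictly decreasing.  Let $C$ be the club class of cardinals
$\delta>|R|$ such that $|Y_\xi|\leq\delta$ for all $\xi<\delta$.

Fix $\delta\in C$, and let $\cat{P}$ consist of the members of
$\cat{W}_\delta$ of cardinality at most $\delta$.  By
Proposition~\ref{prop-filtration}, every member of $\cat{W}_\delta$ has a
filtration with factors in $\cat{P}$.  We claim that $\cat{P}$ is not
contained in $\Sub\cat{W}_{\delta+1}$.  Suppose it is.  Then
$\Ext^1(-,Y_\delta)$ vanishes on $\cat{P}$ by~\eqref{eq-onto}, and hence on
all of $\cat{W}_\delta$ by Eklof's lemma.  Given $M\in\cat{P}$, embed it in
some $W\in\cat{W}_{\delta+1}$.  The quotient $W/M$ lies in
$\cat{W}_\delta$, because $\cat{W}_\delta$ is wide.  So both ends of the
exact sequence
\[
\Hom(W,Y_\delta)\to\Hom(M,Y_\delta)\to\Ext^1(W/M,Y_\delta)
\]
are zero.  Thus $\Hom(-,Y_\delta)$ vanishes on $\cat{P}$, and hence on
$\cat{W}_\delta$.  This gives $\cat{W}_\delta=\cat{W}_{\delta+1}$, a
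contradiction, and the claim is proved.

For each $\delta\in C$, take a module provided by the claim, and let
$M_\delta$ be the direct sum of $\delta$ copies of it.  Then
$M_\delta\in\cat{W}_\delta$ has cardinality exactly $\delta$, and
$M_\delta\notin\Sub\cat{W}_{\delta+1}$.  By Lemma~\ref{lem-subtle},
$M_\alpha$ embeds in $M_\beta$ for some $\alpha<\beta$.  This is
impossible, since $M_\beta\in\cat{W}_\beta\subseteq\cat{W}_{\alpha+1}$.
\end{proof}

\section{Reflective wide subcategories}\label{sec-reflective}

In this section we prove that categories such as $g(\cat{D})$ are
reflective.  Fix a wide subcategory $\cat{C}$ closed under products.  Call
a module $N$ \emph{torsion} if $\Hom(N,K)=0$ for all $K\in\cat{C}$.
Quotients of torsion modules are torsion.  The results so far apply only
to modules on which $\Ext^1$ vanishes as well, so our first task is to
write torsion modules as quotients of such modules.

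By a \emph{cover} of $N$ we mean a surjection $E\to N$ whose kernel lies
in $\cat{C}$.  The fiber product over $N$ of any set of covers is a cover.
We say that a map $w\colon E'\to E$ \emph{kills} $Y$ if it induces the zero
map on both $\Hom(-,Y)$ and $\Ext^1(-,Y)$.  The second condition means
that $w$ lifts to $B$ for every exact sequence $0\to Y\to B\to E\to 0$.

\begin{lemma}\label{lem-cover}
Let $N$ be torsion and $Y\in\cat{C}$.  For every cover $E\to N$, there are
a cover $E'\to N$ and a map $w\colon E'\to E$ over $N$ that kills $Y$.  If
$\kappa$ is inaccessible and larger than $|R|$, $|E|$ and $|Y|$, we can
take $|E'|<\kappa$.
\end{lemma}

\begin{proof}
Let $K\in\cat{C}$ be the kernel of the cover.  Let $u\colon E\to Y^I$ be
the universal map, where $I=\Hom(E,Y)$, and put $E_0=\ker u$.  The module
$E/(K+E_0)$ is a quotient of $N$, and it embeds in $Y^I/u(K)$, which lies
in $\cat{C}$.  So it is zero.  Therefore $E_0\to N$ is surjective, and its
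kernel is the kernel of $K\to Y^I$, which lies in $\cat{C}$.

Choose a representative $B_x\to E$ of each $x\in\Ext^1(E,Y)$.  Their fiber
product $B$ over $E$ surjects onto $E$, with kernel a power of $Y$.  Let
$E'$ be the preimage of $E_0$ in $B$.  Then $E'\to N$ is a cover, because
$\cat{C}$ is closed under products and extensions.  The map $E'\to E$
lands in $E_0$ and lifts to every $B_x$, so it kills $Y$.  The bound on
cardinality is clear from the construction.
\end{proof}

We would like to have $E'=E$, and this is where large cardinals enter.
For finite $n$, a cardinal $\kappa$ is \emph{$n$-strong} if it is the
critical point of an elementary embedding $j\colon V\to\inner$, where
$\inner$ is a transitive class containing $V_{\kappa+n}$;
see~\cite[Section~26]{kanamori}.

\begin{proposition}\label{prop-quotient}
Assume that there are arbitrarily large $2$-strong cardinals.  If $N$ is
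torsion and $Y\in\cat{C}$, then $N$ is a quotient of a module in
$\lperp{\{Y\}}$.
\end{proposition}

\begin{proof}
Choose a $2$-strong $\kappa$ with $R,N,Y\in V_\kappa$, and let
$j\colon V\to\inner$ witness this.  Then $j$ fixes $V_\kappa$ pointwise.
Let $\cat{E}$ be the set of all covers of $N$ that belong to $V_\kappa$.
Since $\kappa$ is inaccessible, it has the following two properties, the
second by Lemma~\ref{lem-cover}.
\begin{enumerate}
\item[(a)] The fiber product of any nonempty subset of $\cat{E}$ of
cardinality less than $\kappa$ belongs to $\cat{E}$.
\item[(b)] Every member of $\cat{E}$ is the target of a map over $N$ that
kills $Y$ and has its source in $\cat{E}$.
\end{enumerate}
By elementarity, $j(\cat{E})$ has the same properties in $\inner$, with
$j(\kappa)$ in place of $\kappa$.

Let $E\to N$ be the fiber product of all of $\cat{E}$.  Its elements are
functions from $\cat{E}$ to $V_\kappa$, so they lie in $V_{\kappa+1}$.
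Hence $\inner$ computes this fiber product correctly.  In $\inner$, the set
$\cat{E}$ is a subset of $j(\cat{E})$ of cardinality at most
$\kappa<j(\kappa)$.  By (a), the cover $E\to N$ belongs to $j(\cat{E})$.  By
(b), there are a member $E'\to N$ of $j(\cat{E})$ and a map
$w\colon E'\to E$ over $N$ that kills $Y$ in the sense of $\inner$.

In fact $w$ kills $Y$ in $V$.  A homomorphism $E\to Y$ can be coded by a
subset of $V_{\kappa+1}$.  So can an extension $0\to Y\to B\to E\to 0$,
once we take its underlying set to be $Y\times E$.  Since
$V_{\kappa+2}\subseteq\inner$, all such homomorphisms and extensions
belong to $\inner$.

Now $j(E)$ is the fiber product of $j(\cat{E})$, formed in $\inner$, so it
has a projection $q\colon j(E)\to E'$ over $N$.  Moreover $x\mapsto j(x)$
is a homomorphism $E\to j(E)$ over $N$, because $j$ is elementary and fixes
$R$ and $N$ pointwise.  The composite
\[
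e\colon E\xrightarrow{\ j\ }j(E)\xrightarrow{\ q\ }E'
\xrightarrow{\ w\ }E
\]
is therefore an endomorphism over $N$ that kills $Y$.

Let $W$ be the colimit of $E\xrightarrow{e}E\xrightarrow{e}\cdots$.  It
surjects onto $N$, and there is an exact sequence
\[
0\to\bigoplus_{n\geq 0}E\xrightarrow{\ 1-s\ }\bigoplus_{n\geq 0}E
\to W\to 0,
\]
where $s$ maps each summand to the next by $e$.  Since $s$ kills $Y$, the
map $1-s$ induces the identity on $\Hom(-,Y)$ and on $\Ext^1(-,Y)$.  The
long exact sequence gives $W\in\lperp{\{Y\}}$.
\end{proof}

Let (H) denote the conjunction of our three hypotheses: (D) holds, $\Ord$
is subtle, and there are arbitrarily large $2$-strong cardinals.

\begin{theorem}\label{thm-wide-reflective}
Assume \textup{(H)}.  Let $\cat{C}$ be a wide subcategory closed under
products, and suppose that each member of $\cat{C}$ embeds in a member of
$\cat{C}$ of injective dimension at most one.  Then $\cat{C}$ is
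reflective.
\end{theorem}

\begin{proof}
Let $\cat{Y}$ be the class of members of $\cat{C}$ of injective dimension
at most one.  It is closed under products and extensions.  By
Theorem~\ref{thm-chains} we have $\lperp{\cat{Y}}=\lperp{\{Y\}}$ for a
single $Y\in\cat{Y}$, namely the product of the members of $\cat{Y}_0$.
Since $\cat{C}\subseteq\Sub\cat{Y}$, every module in $\lperp{\{Y\}}$ is
torsion.  Put $\mu=|R|+|Y|$.

We claim that a module $Q$ with no nonzero torsion submodule of
cardinality at most $\mu$ lies in $\Sub\cat{C}$.  For any module $M$, let
$tM$ be the intersection of the kernels of all maps from $M$ to members of
$\cat{C}$.  Then $M/tM\in\Sub\cat{C}$, as $\cat{C}$ is closed under
products.  By Lemma~\ref{lem-sub}, the class $\Sub\cat{C}=\Sub\cat{Y}$ is
closed under extensions, so $Q/ttQ\in\Sub\cat{C}$.  It follows that
$ttQ=tQ$, which says that $tQ$ is torsion.  By
Proposition~\ref{prop-quotient} there is a surjection $W\to tQ$ with
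$W\in\lperp{\{Y\}}$.  By Proposition~\ref{prop-filtration}, $W$ has a
filtration whose factors are torsion and of cardinality at most $\mu$.  If
$tQ\neq 0$, consider the first term of this filtration with nonzero image
in $tQ$.  That image is a quotient of one of the factors, contrary to the
assumption on $Q$.  So $tQ=0$, proving the claim.

Since $\cat{C}$ is closed under limits, the adjoint functor theorem
reduces us to the solution set condition.  Let $A\to K$ be a map with
$K\in\cat{C}$, and put $\theta=(|A|+2)^\mu$.  We show that its image $A_0$
lies in a submodule of $K$ that belongs to $\cat{C}$ and has cardinality at
most $\theta$.

Define a continuous chain $(A_\xi)_{\xi<\mu^+}$ of submodules of $K$ by
letting $A_{\xi+1}$ be the sum of $A_\xi$ and all submodules
$B\subseteq K$ such that $|B|\leq\mu$ and $B/(B\cap A_\xi)$ is torsion.
For such a $B$, a map $B\to K$ is determined by its restriction to
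$B\cap A_\xi$.  There are at most $2^\mu$ isomorphism classes of pairs
$B'\subseteq B$ with $|B|\leq\mu$, and for each of them at most
$|A_\xi|^\mu$ maps $B'\to A_\xi$.  So if $|A_\xi|\leq\theta$, then at most
$\theta$ submodules are added at the next step.  As $\mu^+\leq\theta$, the
union $A_\infty$ of the chain has cardinality at most $\theta$.

A torsion submodule of $K/A_\infty$ of cardinality at most $\mu$ is the
image of some $B\subseteq K$ with $|B|\leq\mu$.  We have
$B\cap A_\infty=B\cap A_\xi$ for some $\xi<\mu^+$, so $B\subseteq A_{\xi+1}$
and the image is zero.  By the claim, $K/A_\infty$ embeds in a member of
$\cat{C}$.  Thus $A_\infty$ is the kernel of a map in $\cat{C}$, and so
$A_\infty\in\cat{C}$.
\end{proof}

For example, (H) implies that over a hereditary ring every wide
subcategory closed under products is reflective.  The application we are
after is the following.

\begin{theorem}\label{thm-brown-reflective}
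Assume \textup{(H)}.  Then every colocalizing subcategory of a Brown
category is reflective.  In particular, every colocalizing subcategory of
spectra is reflective.
\end{theorem}

\begin{proof}
Let $\cat{D}$ be colocalizing.  By Proposition~\ref{prop-g} and
Theorem~\ref{thm-brown}(2), the wide subcategory $g(\cat{D})$ satisfies the
hypotheses of Theorem~\ref{thm-wide-reflective}.  So it is reflective, and
Theorem~\ref{thm-transfer} shows that $\cat{D}$ is too.
\end{proof}

\section{A model without strong cardinals}\label{sec-model}

It remains to show that (H) can hold while the weak Vop\v{e}nka principle
fails.  We do this by forcing (D) below a $3$-strong cardinal and then
cutting off the universe.  The forcing techniques are standard, and we
use the basic facts about Easton iterations and the lifting of elementary
embeddings from~\cite{cummings}.  A poset is $\rho$-closed if every
descending sequence of length less than $\rho$ has a lower bound, and
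$\Add(\rho,\gamma)$ is the usual poset for adding $\gamma$ Cohen subsets of
$\rho$.

\begin{proposition}\label{prop-forcing}
Assume the generalized continuum hypothesis, and let $\lambda$ be
$3$-strong.  There is a forcing extension in which $\lambda$ is still
$3$-strong and the assertion of \textup{(D)} holds for all $\rho<\lambda$.
\end{proposition}

\begin{proof}
Put $\nu=\lambda^{+++}$.  Let $\PP$ be the Easton support iteration of
length $\nu+1$ that forces with $\Add(\rho,\rho^+)$ at each regular
uncountable $\rho\leq\nu$, unless $\rho$ is weakly compact in the extension
obtained so far.  At all other stages it does nothing.  Let $G$ be generic,
and write $\PP_\rho$ and $G_\rho$ for the parts before stage $\rho$.  By the
usual factoring argument, $\PP$ preserves cofinalities and the generalized
continuum hypothesis, and the part after a regular stage $\rho$ is
$\rho^+$-closed.  The poset $\PP_\lambda$ has cardinality $\lambda$ and the
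$\lambda$-chain condition.

We first verify (D) at a regular uncountable $\rho<\lambda$.  No subsets of
$\rho$ are added after stage $\rho$.  So if $\rho$ is weakly compact in
$V[G_\rho]$, it remains so in $V[G]$.  Otherwise let $E\subseteq\rho$ be
stationary in $V[G]$.  By the $\rho^+$-chain condition, $E$ lies in an
intermediate model $V'$ over which $V[G_{\rho+1}]$ is again an extension by
$\Add(\rho,\rho^+)$.  Regard the first coordinate of this poset as adding a
sequence of sets $A_\alpha\subseteq\alpha$ by initial segments.  Take a
condition $p_0$, a name $\dot A$ for a subset of $\rho$, and a name $\dot C$
for a club.  In $V'$, build a continuous descending sequence
$(p_\alpha)_{\alpha<\rho}$ such that $p_{\alpha+1}$ decides
$\dot A\cap\alpha$, decides an element of $\dot C$ above $\alpha$, and has
first coordinate of length greater than $\alpha$.  For club many $\alpha$,
the condition $p_\alpha$ decides $\dot A\cap\alpha$, forces
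$\alpha\in\dot C$, and has first coordinate of length exactly $\alpha$.
Choose such an $\alpha$ in $E$, and extend $p_\alpha$ by letting $A_\alpha$
be the decided value.  This density argument proves $\diamondsuit_\rho(E)$.

Now let $j\colon V\to\inner$ be an extender embedding witnessing that
$\lambda$ is $3$-strong.  Thus $\inner$ is closed under $\lambda$-sequences,
and every element of $\inner$ has the form $j(f)(a)$, with
$a\in V_{\lambda+3}$ and $f$ a function on $V_\lambda$.  By the generalized
continuum hypothesis, $\inner$ contains the collection $H(\nu)$ of sets of
hereditary cardinality less than $\nu$, and $V_{\lambda+3}$ has cardinality
$\nu$ in $\inner$.  The iteration $j(\PP_\lambda)$ begins with
$\PP_\lambda$.  We will construct an $\inner$-generic filter for it in
$V[G]$, treating the stages in order.

Consider stage $\lambda$.  In $V[G_\lambda]$ the cardinal $\lambda$ is
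inaccessible and $\inner[G_\lambda]$ is closed under $\lambda$-sequences, so
$j(\PP_\lambda)/G_\lambda$ is $\lambda$-closed there.  Forcing with this
poset lifts $j$ to $V[G_\lambda]$, and hence gives a cofinal branch through
every $\lambda$-tree of $V[G_\lambda]$.  A descending $\lambda$-sequence of
conditions deciding longer and longer initial segments of that branch
produces a cofinal branch in $V[G_\lambda]$ itself.  So $\lambda$ is weakly
compact in $V[G_\lambda]$, and also in $\inner[G_\lambda]$, which has the
same subsets of $\lambda$.  Thus stage $\lambda$ is trivial in both $\PP$
and $j(\PP_\lambda)$.

The two iterations also agree at stages $\lambda^+$ and $\lambda^{++}$, and
$\inner[G_\nu]$ contains the $H(\nu)$ of $V[G_\nu]$.  This is because the
posets involved are contained in $H(\nu)$ and have the $\nu$-chain
condition, so that bounded subsets of $\nu$ have names in $H(\nu)$.

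At stage $\nu$, the model $\inner[G_\nu]$ forces with its version of
$\Add(\nu,(\nu^+)^{\inner})$.  Each maximal antichain of this poset in
$\inner[G_\nu]$ is contained in $\Add(\nu,\gamma)$ for some
$\gamma<(\nu^+)^{\inner}$.  The poset $\Add(\nu,\gamma)$ is the same in
$\inner[G_\nu]$ and $V[G_\nu]$, since $\gamma$ has cardinality at most $\nu$
in $\inner$.  So the filter that $G$ supplies at stage $\nu$ restricts to an
$\inner[G_\nu]$-generic one.  Let $\inner'$ be the resulting extension.  It
contains the $H(\nu)$ of $V[G]$.  It is closed under $\lambda$-sequences in
$V[G]$, because $\PP/G_\lambda$ is $\lambda^+$-closed.

Let $\QQ\in\inner'$ be the rest of $j(\PP_\lambda)$.  It is $\nu^+$-closed in
the sense of $\inner'$, and so $\lambda^+$-closed in $V[G]$.  Every dense
open subset of $\QQ$ in $\inner'$ has a name $j(f)(a)$ with
$f\colon V_\lambda\to V_{\lambda+1}$ and $a\in V_{\lambda+3}$.  For fixed
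$f$, these dense open sets form a family in $\inner'$ of cardinality at most
$\nu$ there, so their intersection is dense.  There are only $\lambda^+$
such functions $f$.  We can therefore meet all the intersections along a
descending sequence of length $\lambda^+$ in $V[G]$.  This completes the
generic filter for $j(\PP_\lambda)$, and $j$ lifts to $V[G_\lambda]$.

Finally, $\PP/G_\lambda$ is $\lambda^+$-closed, and the target of the lifted
embedding is still generated by functions with domain of cardinality
$\lambda$.  So the pointwise image of the rest of $G$ generates a generic
filter over that target~\cite[Section~15]{cummings}.  Thus $j$ lifts, inside
$V[G]$, to an embedding of $V[G]$.  Its target contains the $H(\nu)$ of
$V[G]$, and hence the $V_{\lambda+3}$ of $V[G]$.
\end{proof}

We need three more standard facts.  First, if there is a strong cardinal,
then there is an inner model of the generalized continuum hypothesis with
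a $3$-strong cardinal~\cite{mitchell,zeman}.  Second, $n$-strongness is
witnessed by extenders, so it is absolute between $V$ and $V_\theta$ for
larger inaccessible $\theta$, and every $3$-strong cardinal is a limit of
$2$-strong cardinals~\cite[Section~26]{kanamori}.  Third, every measurable
cardinal $\theta$ is subtle, which means that $\theta$ is inaccessible and
$\Ord$ is subtle in the model $(V_\theta,V_{\theta+1})$ of GBC.

\begin{theorem}\label{thm-main}
Suppose that the existence of a strong cardinal is consistent with
\textup{ZFC}.  Then there is a model of \textup{GBC} in which
\begin{enumerate}
\item every colocalizing subcategory of spectra, or of any Brown category,
is reflective, and
\item there is no $3$-strong cardinal, and the weak Vop\v{e}nka principle
fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with a model of the generalized continuum hypothesis in which
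$\lambda$ is $3$-strong, and pass to the extension of
Proposition~\ref{prop-forcing}.  There $\lambda$ is a subtle limit of
$2$-strong cardinals.  Let $\theta\leq\lambda$ be the least subtle limit of
$2$-strong cardinals.  Then $(V_\theta,V_{\theta+1})$ is a model of GBC that
satisfies (H), so (1) holds in it by Theorem~\ref{thm-brown-reflective}.  A
$3$-strong cardinal of this model would be a smaller subtle limit of
$2$-strong cardinals, so there is none.  By Wilson's
theorem~\cite{wilson}, the weak Vop\v{e}nka principle implies the existence
of a strong cardinal, so it fails in this model.
\end{proof}

\begin{corollary}\label{cor-main}
If the weak Vop\v{e}nka principle is consistent, then it does not follow
from the statement that every colocalizing subcategory of spectra is
reflective.
\end{corollary}

Indeed, by Wilson's theorem again, a model of the principle contains a
strong cardinal.  The corollary remains true if classes are taken to be
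definable classes in ZFC, as they are in~\cite{cg}.  For the definable
classes of $V_\theta$ are among the classes of our model, and Wilson's
theorem holds for definable classes too.

In the model of Theorem~\ref{thm-main} there is a class of maps of spectra
with no localization functor, by~\cite{cg}.  On the other hand, if a class
of maps is closed under suspension and desuspension, then its local objects
form a colocalizing subcategory, and so the localization exists.

\end{document}
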